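# A short proof of the stability of shock–contact composite waves for the Jin–Xin system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of H. Zheng's theorem that a superposition of weak relaxation shocks and a contact wave is asymptotically stable for the Jin–Xin system. We write down a symmetrizer that is a supersolution of the adjoint equation, up to an error integrable in time. The theorem then follows from one linear energy inequality and Gronwall's lemma. The proof does not diagonalize the equations and does not use the heat-kernel energy inequality.

## 1. Introduction

### 1.1 Setting and theorem

Consider the Jin–Xin system [9]
$$
u_t+v_x=0,\qquad v_t+a^2u_x=f(u)-v,\qquad x\in\mathbb R,\ t>0, \tag{1}
$$
with $f:\mathbb R^n\to\mathbb R^n$ smooth. Near a compact set $\Omega$, assume that $f'(u)$ has eigenvalues
$$-a<\lambda_1(u)<\dots<\lambda_n(u)<a,$$
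with right eigenvectors $r_i(u)$. The $p$-th field is linearly degenerate and the others are genuinely nonlinear.

Let $u_-\in\Omega$ and let $u_+$ be close to $u_-$. Suppose that Lax's solution of the Riemann problem for $u_t+f(u)_x=0$ has states $u_-=u_1,\dots,u_{n+1}=u_+$ and speeds $s_1<\dots<s_n$. The $p$-th wave is a contact discontinuity with $s_p=0$, and the others are shocks. The strengths are of the same order:
$$
\delta_j=|u_{j+1}-u_j|,\qquad \delta=\min_j\delta_j>0,\qquad \sum_j\delta_j\le C_0\delta .
$$

As in [19], assume the structural condition of Liu and Xin [12]: $\nabla r_p\cdot r_p=0$ on the contact curve. This curve is then a straight segment, and with $r=(u_{p+1}-u_p)/\delta_p$,
$$
f'(u)\,r=0\qquad\text{for }u\in[u_p,u_{p+1}]. \tag{2}
$$

The contact wave is
$$
u^p(x,t)=u_p+r\,\frac{\delta_p}{\sqrt\pi}\int_{-\infty}^{x/(2a\sqrt{1+t})}e^{-y^2}\,dy .
$$
For $j\ne p$, the relaxation shock is $u^j=\varphi_j(x-s_jt)$. Here $\varphi_j$ is the small orbit from $u_j$ to $u_{j+1}$ of
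$$
(a^2-s_j^2)\varphi_j'=f(\varphi_j)-f(u_j)-s_j(\varphi_j-u_j), \tag{3}
$$
centred so that $\lambda_j(\varphi_j(0))$ is the mean of $\lambda_j(u_j)$ and $\lambda_j(u_{j+1})$. Given shifts $x_1,\dots,x_n$, the composite wave is
$$
\begin{aligned}
U&=u_-+\sum_j\big(u^j(x-x_j,t)-u_j\big),\\
V&=f(u_-)+\sum_js_j\big(u^j(x-x_j,t)-u_j\big)-a^2u^p_x(x-x_p,t).
\end{aligned}
$$

**Theorem.** *Fix $C_0$ and an integer $m\ge1$. For every sufficiently small $\varepsilon>0$ the following holds. Let*
$$u_0=U(\cdot,0)+\Phi_0',\qquad v_0=V(\cdot,0)+\psi_0,\qquad (\Phi_0,\psi_0)\in H^{m+1}\times H^m,$$
*and suppose that*
$$
|u_+-u_-|+\|\Phi_0\|_{H^2}+\|\psi_0\|_{H^1}\le\varepsilon,\qquad \delta\max_j|x_j|\le C_0\,\varepsilon^{-1/2}. \tag{4}
$$
*Then (1) has a unique global bounded solution with data $(u_0,v_0)$. It satisfies*
$$
(u-U,\,v-V)\in C_b([0,\infty);H^m)\cap L^2(0,\infty;H^m),\qquad \lim_{t\to\infty}\|(u-U,\,v-V)(t)\|_{L^\infty}=0 .
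$$

Zheng's theorem [19, Theorem 2.1] follows from the case $m=2$. Section 6 gives the deduction and explains a necessary correction to the function spaces printed in [19].

### 1.2 Previous results

For (1), the stability of a single weak shock is due to H. Liu [11]; see also Humpherys [8] and Mascia–Zumbrun [14]. A single contact wave was treated by Huang, Pan and Wang [5]. H. Zeng [18] proved the stability of shock–contact superpositions for viscous conservation laws, and Zheng [19] adapted that proof to (1). Both proofs rely on the heat-kernel energy inequality of Huang, Li and Matsumura [4].

I know of no other proof of Zheng's theorem. The $a$-contraction results [7, 10, 16] concern viscous systems with a convex entropy, which is not assumed here. The recent decay estimates [3] concern scalar $u$.

### 1.3 What is new

The proof in [19] diagonalizes the equation for the antiderivative of the perturbation. It then estimates the resulting commutators against three families of weighted space-time integrals. One of these, $\iint|u^p_x|^2w_p^2$ with $w_p$ the contact component, is not controlled by the dissipation. It requires the heat-kernel inequality and a further energy argument.

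Here all of this is replaced by one pointwise matrix inequality, Lemma 3. The observation is that, by (2), the contact–contact entry of the symmetrizer is constant along the contact wave. Completing a square then leaves an error $O((1+t)^{-3/2})$, which Gronwall's lemma absorbs. No weighted space-time integral has to be tracked, and the same linear estimate serves at every order of differentiation.

The proof also needs smallness of one derivative fewer than [19]. It covers the full range of shifts allowed by Zheng's hypothesis, which the argument in [19] does not (see Section 6).

Several ingredients are classical:

* Antiderivatives, and weights that are monotone along transversal characteristics, go back to Goodman [2]. Such weights were used for contact waves in [6, 5, 18].
* The multipliers $z$ and $2z_t$, and the division of space-time into wave zones, are as in [19].
* Choosing a weight through a second-order differential inequality is familiar for scalar shocks [15].
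* Lemma 1 is the centre manifold construction of Majda and Pego [13].

Beyond Lax's theory of weak waves [1], we use only the centre manifold theorem, the Gagliardo–Nirenberg inequalities and local existence for semilinear wave equations.

**Conventions.** We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm. Constants $c,C>0$ depend only on $f,a,\Omega,C_0,m$. A function is *uniformly smooth* if its $C^{m+4}$ norm is at most $C$. By (4), $\delta\le C\varepsilon$.

## 2. The composite wave

We first describe each wave by one increasing scalar function.

**Lemma 1.** *Let $j\neq p$ and $\ell_j=\lambda_j(u_j)-\lambda_j(u_{j+1})$. Then $c\delta\le\ell_j\le C\delta$ and $\varphi_j=\gamma_j\circ\vartheta_j$, where*
$$
\lambda_j(\gamma_j(y))=\lambda_j(u_j)-y,\qquad \vartheta_j'=b_j(\vartheta_j)\,\vartheta_j(\ell_j-\vartheta_j),\qquad\vartheta_j(0)=\ell_j/2 . \tag{5}
$$
*The curve $\gamma_j$ and the function $b_j$ are uniformly smooth on $[0,\ell_j]$, and $b_j\ge c$.*

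*Proof.* Regard $(u_j,s_j)$ in (3) as a parameter near $(u_*,\lambda_j(u_*))$, with $u_*\in\Omega$. At this parameter value, the linearization at $u_*$ has a simple eigenvalue $0$, and its other eigenvalues are real and nonzero.

The centre manifold theorem [17] gives a locally invariant curve that contains all complete orbits staying near $u_*$. In particular it contains the rest points $u_j$ and $u_{j+1}$. Its tangent is close to $r_j(u_*)$, and it has any prescribed finite smoothness, jointly with the parameter. The bounds are uniform because $\Omega$ is compact.

By genuine nonlinearity, $y=\lambda_j(u_j)-\lambda_j(u)$ is a coordinate on this curve. This defines $\gamma_j$. Together with Lax's inequalities it gives $c\delta\le\ell_j\le C\delta$. On the curve, (3) reads $y'=G(y)$ with $G(0)=G(\ell_j)=0$. Hence $G=b_j(y)\,y(\ell_j-y)$ with $b_j$ uniformly smooth.

At either rest point, $G'$ equals the small eigenvalue $(\lambda_j-s_j)/(a^2-s_j^2)$ of the linearization. Subtracting these two values gives $b_j(0)+b_j(\ell_j)=1/(a^2-s_j^2)$. Since $\ell_j$ is small, $b_j\ge c$. ∎

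Put $\zeta_j=x-x_j-s_jt$, and $\theta_j=\vartheta_j(\zeta_j)$ for $j\ne p$. For the contact wave put $\ell_p=\delta_p$, $\gamma_p(y)=u_p+yr$, and
$$
\theta_p=\rho:=\frac{\delta_p}{\sqrt\pi}\int_{-\infty}^{\eta}e^{-y^2}dy,\qquad \eta=\frac{\zeta_p}{2a\sqrt{1+t}},\qquad\text{so that }\rho_t=a^2\rho_{xx}.
$$
Then $\theta=(\theta_1,\dots,\theta_n)$ takes values in the box $B=\prod_j[0,\ell_j]$, and
$$U=u_-+\sum_j\big(\gamma_j(\theta_j)-u_j\big)$$
is a uniformly smooth function of $\theta\in B$. We write $\partial_j=\partial/\partial\theta_j$.

Let $\sigma(t)=\delta^2+\delta(1+t)^{-1/2}$. The logistic equation (5) and the formula for $\rho$ give
$$
|\theta_j-\ell_j\mathbf 1_{\{\zeta_j>0\}}|\le C\delta e_j,\qquad|\partial_x^k\theta_j|\le C\sigma e_j\quad(1\le k\le m+3), \tag{6}
$$
where $e_j=e^{-c\delta|\zeta_j|}$ for $j\neq p$ and $e_p=e^{-\eta^2/2}$. For a shock, (5) also gives
$$
\theta_{j,x}>0,\qquad\theta_{j,t}=-s_j\theta_{j,x},\qquad|\theta_{j,xx}|+|\theta_{j,tt}|\le C\delta\,\theta_{j,x}. \tag{7}
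$$
For the contact wave, $\partial_x^k\rho_x/\rho_x$ is $(1+t)^{-k/2}$ times a polynomial of degree $k$ in $\eta$. Therefore
$$\kappa:=|\rho_t|+|\rho_{xx}|+|\rho_{tt}|+\rho_x^2+\rho_t^2\le C(1+t)^{-1/2}(1+|\eta|^3)\rho_x .$$
Since $0<\rho_x\le C(1+t)^{-1/2}e^{-\eta^2}$, it follows that
$$
\kappa^2/\rho_x\le C(1+t)^{-3/2}. \tag{8}
$$

**The residual.** Clearly $U_t+V_x=0$. By (2) and (3),
$$
R:=V_t+a^2U_x+V-f(U)=-J(\theta)-a^2\rho_{xt}\,r, \tag{9}
$$
where
$$J(\theta)=f(U)-f(u_-)-\sum_j\big(f(\gamma_j(\theta_j))-f(u_j)\big).$$

When the waves are well separated, $\theta$ is close to one of the points
$$\theta^{(j)}=(\ell_1,\dots,\ell_{j-1},\theta_j,0,\dots,0)$$
on the edges of $B$. At $\theta^{(j)}$ we have $U=\gamma_j(\theta_j)$ and $J=0$. Define
$$
Z_j=\{(x,t):t>0,\ |x-s_jt|\le|x-s_it|\text{ for all }i\},\qquad X=\delta^{-1}\varepsilon^{-1/2},\qquad\omega=e^{-c(|x|+t)/X},
$$
with $c$ small. The zones $Z_j$ cover $\{t>0\}$, and (4) says that $|x_j|\le C_0X$.

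**Lemma 2.** *In $Z_j$,*
$$
|\theta-\theta^{(j)}|\le C\delta\omega,\qquad|\partial_x^k(\theta-\theta^{(j)})|\le C\sigma\omega\quad(1\le k\le m+3). \tag{10}
$$
*Moreover, $\|R(t)\|_{H^m}$ is bounded and integrable on $[0,\infty)$, and*
$$
\int_0^\infty\|R\|\,dt\le C\varepsilon^{-1/4},\qquad\int_0^\infty\|R_x\|\,dt\le C\varepsilon^{1/2}. \tag{11}
$$

*Proof.* In $Z_j$, for $i\ne j$, the number $x-s_it$ has the sign of $j-i$ and modulus at least $c(|x|+t)$. Suppose that $|x|+t\ge C_1X$, with $C_1$ large. Then $\zeta_i$ has the same sign and $|\zeta_i|\ge c(1+|x|+t)$. Since $1/X\le\delta\le1$, we get $e_i\le\omega$, and (6) gives (10). If instead $|x|+t\le C_1X$, then $\omega\ge c$, and (10) follows from $|\theta|\le C\delta$ and (6).

Since $J(\theta^{(j)})=0$,
$$
J(\theta)=\Big(\int_0^1\nabla J\big(\theta^{(j)}+\tau(\theta-\theta^{(j)})\big)\,d\tau\Big)(\theta-\theta^{(j)}).
$$
The first factor is $O(\delta)$, because $\partial_iJ=(f'(U)-f'(\gamma_i))\gamma_i'$. Its $x$-derivatives are $O(\sigma)$ by (6). Thus (10) gives $|J|\le C\delta^2\omega$ and $|\partial_x^kJ|\le C\delta\sigma\omega$ for $1\le k\le m$.

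Now $\|\omega\|\le CX^{1/2}e^{-ct/X}$ and $\|\rho_{xt}\|_{H^m}\le C\delta(1+t)^{-5/4}$. So $\|R\|_{H^m}$ is bounded and integrable, and
$$
\int_0^\infty\|R\|\,dt\le C(\delta^2X^{3/2}+\delta),\qquad\int_0^\infty\|R_x\|\,dt\le C(\delta^3X^{3/2}+\delta^2X+\delta).
$$
Inserting the value of $X$ and using $\delta\le C\varepsilon$ gives (11). ∎

## 3. The symmetrizer

Let $l_i(u)$ be smooth left (row) eigenvectors of $f'(u)$ near $u_-$. Normalize them by $|l_i|=1$ for $i\ne p$ and by $l_p(u)\,r=1$. With $l_i$ and $\lambda_i$ evaluated at $U$, and $A=f'(U)$, define
$$
\alpha_i=1+K\Big(\sum_{j>i}\theta_j-\sum_{j<i}\theta_j\Big),\qquad S=\sum_i\alpha_i\,l_i^{\mathsf T}l_i,\qquad T=SA=\sum_i\alpha_i\lambda_i\,l_i^{\mathsf T}l_i .
$$
The large constant $K$ is fixed in the next proof. We take $\varepsilon$ so small that $K\sum_j\ell_j\le\frac12$, so that $\frac12\le\alpha_i\le\frac32$. The matrices $S$ and $T$ are symmetric and depend only on $\theta\in B$, and $S$ is uniformly positive definite.

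**Lemma 3.** *For a suitable constant $K$ and all small $\varepsilon$,*
$$
N:=S_t+T_x+a^2S_{xx}-S_{tt}\le C\,h(t)\,\mathrm{Id},\qquad h(t):=(1+t)^{-3/2}+\delta^2e^{-ct/X}.
$$

Note that $h\le2$ and $\int_0^\infty h\,dt\le 2+C\delta^2X\le C$.

*Proof.* Fix $\xi\in\mathbb R^n$ and let $w_i(\theta)=l_i(U)\xi$. Then $|w|$ is comparable to $|\xi|$, and
$$\xi^{\mathsf T}S\xi=\sum_i\alpha_iw_i^2,\qquad\xi^{\mathsf T}T\xi=\sum_i\alpha_i\lambda_iw_i^2 .$$
The weights are chosen so that
$$
(\lambda_i-s_j)\,\partial_j\alpha_i=-K|\lambda_i-s_j|\le-cK\quad(i\ne j),\qquad\partial_j\alpha_j=0. \tag{12}
$$
In Steps 1 and 2 the constants $c,C$ do not depend on $K$.

**Step 1: a shock direction $j\ne p$.** Throughout $B$ we have $\lambda_j-s_j=O(\delta)$. By (5) we also have $\partial_j\lambda_j=-1+O(\delta)$. Hence (12) and Young's inequality give
$$
\begin{aligned}
\xi^{\mathsf T}\partial_j(T-s_jS)\xi&\le-\tfrac12w_j^2+C\delta|\xi|^2+\sum_{i\ne j}\big(-cKw_i^2+C|w_i||\xi|\big)\\
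&\le-\tfrac12|w|^2+C(\delta+K^{-1})|\xi|^2\le-c|\xi|^2,
\end{aligned}\tag{13}
$$
for $K$ large and $\delta$ small.

**Step 2: the contact direction, on the edge $\theta=\theta^{(p)}$.** Here $U=u_p+\theta_pr$. By (2), along the whole edge,
$$\lambda_p=0,\qquad l_pr=1,\qquad l_ir=0\quad(i\ne p).$$
Let $w^\perp=(w_i)_{i\neq p}$. The vector $\xi-w_pr$ has characteristic components $w_i$ for $i\neq p$ and $0$ for $i=p$. So $|\xi-w_pr|\le C|w^\perp|$. Since $(\partial_p^kl_i)r=0$, we obtain for **every** $i$, including $i=p$,
$$
|\partial_p^kw_i|=|(\partial_p^kl_i)(\xi-w_pr)|\le C|w^\perp|\qquad(k=1,2).
$$
Together with (12) and $\lambda_p=0$, this gives, for $K$ large,
$$
\xi^{\mathsf T}\partial_pT\,\xi\le(C-cK)|w^\perp|^2\le-|w^\perp|^2,\qquad|\xi^{\mathsf T}\partial_p^kS\,\xi|\le CK|w^\perp||\xi|\quad(k=1,2). \tag{14}
$$
Now fix $K$. Then $S$ and $T$ are uniformly smooth on $B$.

**Step 3: the chain rule.** By (6) and (7),
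$$
N=\sum_{j\ne p}\theta_{j,x}\big[\partial_j(T-s_jS)+O(\delta)\big]+N_p,
$$
where $N_p$ collects the terms in which only $\rho$ is differentiated:
$$
N_p=\rho_x\,\partial_pT+(\rho_t+a^2\rho_{xx}-\rho_{tt})\,\partial_pS+(a^2\rho_x^2-\rho_t^2)\,\partial_p^2S .
$$
By (13), the sum over $j\ne p$ is nonpositive for small $\delta$.

In $N_p$, evaluate the three matrices at $\theta^{(p)}$ instead of $\theta$. The error is at most
$$C(\rho_x+\kappa)\,|\theta-\theta^{(p)}|\le C\delta^2\omega .$$
Indeed, both factors on the left are $O(\delta)$. By (10), the second is $O(\delta\omega)$ in $Z_p$, and the first is $O(\delta\omega)$ in every other zone.

Finally, (14) and (8) give
$$
\xi^{\mathsf T}N\xi\le-\rho_x|w^\perp|^2+C\kappa|w^\perp||\xi|+C\delta^2\omega|\xi|^2\le C\Big(\frac{\kappa^2}{\rho_x}+\delta^2\omega\Big)|\xi|^2\le Ch|\xi|^2.\qquad∎
$$

## 4. The linear energy inequality

Let $Lz=z_{tt}-a^2z_{xx}+z_t+Az_x$, and set
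$$
E[z]=\int\Big(\tfrac12z^{\mathsf T}(S-S_t)z+z^{\mathsf T}Sz_t+z_t^{\mathsf T}Sz_t+a^2z_x^{\mathsf T}Sz_x\Big)dx,\qquad D[z]=\|z_t\|^2+\|z_x\|^2 .
$$
We have $|S_t|+|S_x|\le C\delta$, and the form $\frac12y_1^2+y_1y_2+y_2^2$ is positive definite. So $E[z]$ is comparable to $\|z\|^2+D[z]$.

**Lemma 4.** *If $z\in C_tH^1\cap C_t^1L^2$ and $Lz\in C_tL^2$, then*
$$
\frac{d}{dt}E[z]+cD[z]\le Ch\|z\|^2+C\int(|z|+|z_t|)\,|Lz|\,dx . \tag{15}
$$

*Proof.* Write $\simeq$ for equality up to an $x$-derivative. Since $S$ and $T$ are symmetric,
$$
\begin{aligned}
z^{\mathsf T}SLz\simeq{}&\partial_t\big(\tfrac12z^{\mathsf T}(S-S_t)z+z^{\mathsf T}Sz_t\big)-z_t^{\mathsf T}Sz_t+a^2z_x^{\mathsf T}Sz_x-\tfrac12z^{\mathsf T}Nz,\\
2z_t^{\mathsf T}SLz\simeq{}&\partial_t\big(z_t^{\mathsf T}Sz_t+a^2z_x^{\mathsf T}Sz_x\big)+2z_t^{\mathsf T}Sz_t+2z_t^{\mathsf T}Tz_x\\
&-z_t^{\mathsf T}S_tz_t-a^2z_x^{\mathsf T}S_tz_x+2a^2z_t^{\mathsf T}S_xz_x .
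\end{aligned}
$$
Add these identities and integrate. Mollification in $x$ justifies the resulting identity at the stated regularity. The last line contributes $O(\delta)D[z]$, and Lemma 3 bounds the term containing $N$. The remaining terms outside $\partial_t$ sum to
$$
\sum_i\alpha_i\big((l_iz_t)^2+2\lambda_i(l_iz_t)(l_iz_x)+a^2(l_iz_x)^2\big)\ge c\big(|z_t|^2+|z_x|^2\big),
$$
because $|\lambda_i|<a$. ∎

## 5. Proof of the theorem

By (9), the pair $(u,v)=(U+\Phi_x,\,V-\Phi_t)$ solves (1) with the given data if
$$
\Phi_{tt}-a^2\Phi_{xx}+\Phi_t+F=R,\qquad F=f(U+\Phi_x)-f(U),\qquad(\Phi,\Phi_t)|_{t=0}=(\Phi_0,-\psi_0). \tag{16}
$$
The map $\Phi\mapsto F$ is Lipschitz from bounded subsets of $H^{m+1}$ to $H^m$. So the semilinear wave equation (16) has a solution $(\Phi,\Phi_t)\in C([0,t_*);H^{m+1}\times H^m)$, and $t_*=\infty$ if this norm stays bounded. Bounded solutions of (1) are unique, by integration along the characteristics $x\pm at=\text{const}$ and Gronwall's lemma.

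Put $\phi=\Phi_x=u-U$ and $\psi=-\Phi_t=v-V$. For $0\le k\le m$ let
$$
E_k=E[\partial_x^k\Phi],\qquad D_k=D[\partial_x^k\Phi]=\|\partial_x^k\phi\|^2+\|\partial_x^k\psi\|^2 .
$$
We apply Lemma 4 to
$$
L\,\partial_x^k\Phi=\partial_x^kR-G_k,\qquad G_k=\partial_x^kF-A\,\partial_x^k\phi .
$$

**Step 1: the a priori bound.** The first integral in (11) need not be small. We therefore balance the two lowest energies:
$$
\mathcal E=\varepsilon^{2/3}E_0+\varepsilon^{-2/3}E_1,\qquad\mathcal D=\varepsilon^{2/3}D_0+\varepsilon^{-2/3}D_1 .
$$
Then $(E_0E_1)^{1/2}\le\mathcal E$ and $\mathcal E(0)\le C\varepsilon^{4/3}$. The inequalities $\|g\|_\infty^2\le\|g\|\|g_x\|$ and $\|\phi\|^2\le\|\Phi\|\|\phi_x\|$ give
$$
\|(\Phi,\phi,\psi)\|_\infty^2\le C\mathcal E,\qquad\|\phi\|_\infty^2\|\phi\|^2\le\|\Phi\|\|\phi\|\|\phi_x\|^2\le C\mathcal E\,D_1 . \tag{17}
$$

Work on a time interval $[0,t_1]$ where $\mathcal E\le c_*$, for a small constant $c_*$ independent of $\varepsilon$. There $|\phi|\le1$. By Taylor's formula and the identity $G_1=(f'(U+\phi)-f'(U))(\phi_x+U_x)$,
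$$
|G_0|\le C|\phi|^2,\qquad|G_1|\le C|\phi|\,(|\phi_x|+\sigma).
$$
So (15) and (17) give
$$
\begin{aligned}
E_0'+cD_0&\le ChE_0+C\mathcal E^{1/2}D_0+C\|R\|E_0^{1/2},\\
E_1'+cD_1&\le ChE_1+C(\mathcal E^{1/2}+\varepsilon)D_1+C\sigma\|\phi\|^2+C\|R_x\|E_1^{1/2}.
\end{aligned}
$$
By Young's inequality, $\sigma\le C\varepsilon^{3/2}+(1+t)^{-3/2}$. Hence $\sigma\|\phi\|^2\le C\varepsilon^{3/2}D_0+ChE_1$, and
$$
\mathcal E'+c\mathcal D\le Ch\,\mathcal E+C\big(\mathcal E^{1/2}+\varepsilon^{1/6}\big)\mathcal D+C\big(\varepsilon^{1/3}\|R\|+\varepsilon^{-1/3}\|R_x\|\big)\mathcal E^{1/2}.
$$
For small $c_*$ and $\varepsilon$, the second term on the right is absorbed on the left. In the last term use $\mathcal E\le1$. Gronwall's lemma and (11) then give
$$
\mathcal E(t)+\int_0^t\mathcal D\,d\tau\le C\big(\varepsilon^{4/3}+\varepsilon^{1/3-1/4}+\varepsilon^{1/2-1/3}\big)\le C\varepsilon^{1/12}. \tag{18}
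$$
For small $\varepsilon$ the right side is less than $c_*/2$. By continuity, (18) holds on all of $[0,t_*)$.

**Step 2: higher derivatives.** Let $2\le k\le m$. Expand $G_k$ by the chain rule and use the Gagliardo–Nirenberg product inequality
$$\big\|\,|\partial_x^{k_1}\phi|\cdots|\partial_x^{k_q}\phi|\,\big\|\le C\|\phi\|_\infty^{q-1}\|\partial_x^{k_1+\dots+k_q}\phi\|.$$
The terms with no derivative of $U$ are $(f'(U+\phi)-A)\partial_x^k\phi$ and products with $q\ge2$ and total order $k$. The other terms have total order less than $k$ in $\phi$. Among these, the ones with no derivative of $\phi$ are $O(|\phi|)$. Hence
$$
\|G_k\|\le C\|\phi\|_\infty\|\partial_x^k\phi\|+C\|\phi\|_{H^{k-1}} .
$$
By (17) and (18), $\|\phi\|_\infty$ is small. So (15) and Young's inequality give
$$
E_k'+cD_k\le C(D_0+\dots+D_{k-1})+C\|\partial_x^kR\|^2 .
$$
By (18), Lemma 2 and induction on $k$, every $E_k$ is bounded and every $D_k$ is integrable on $[0,t_*)$. Therefore $t_*=\infty$ and
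$$(\phi,\psi)\in C_b([0,\infty);H^m)\cap L^2(0,\infty;H^m).$$

**Step 3: convergence.** The derivatives $\phi_t=-\psi_x$ and $\psi_t=F-R-\psi-a^2\phi_x$ are bounded in $L^2$. Thus $D_0$ is Lipschitz and integrable on $[0,\infty)$, so it tends to zero. Since $D_1$ is bounded,
$$
\|(\phi,\psi)(t)\|_\infty^2\le(D_0D_1)^{1/2}\to0 .\qquad∎
$$

## 6. Deduction of Zheng's theorem

**Hypotheses.** Let $\bar u$ be the wave $U$ with all shifts zero. In [19] the shifts are defined by
$$
\int\big(u_0-\bar u(\cdot,0)\big)\,dx=-\sum_jx_j(u_{j+1}-u_j). \tag{19}
$$
The ansatz $(u^a,v^a)$ of [19] is our $(U,V)$. For $u^a$ this is the definition. The formula defining $v^a$ is (9) solved for $V$, since $\int_{-\infty}^xU_{tt}=-V_t$. The hypothesis of [19, Theorem 2.1] is
$$
|u_+-u_-|+\|\Phi_0\|_{H^3}+\|\psi_0\|_{H^2}+\delta_0^{3/2}\|u_0-\bar u(\cdot,0)\|_{L^1}\le\delta_0 .
$$

The unit vectors $(u_{j+1}-u_j)/\delta_j$ lie within $O(\delta)$ of a unit eigenbasis of $f'(u_-)$. So (19) gives
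$$\delta\max_j|x_j|\le C\|u_0-\bar u(\cdot,0)\|_{L^1}\le C\delta_0^{-1/2}.$$
After enlarging $C_0$, condition (4) holds with $\varepsilon=\delta_0$, and the Theorem applies with $m=2$. Centring a profile at another point of its transition layer changes $x_j$ by $O(1/\delta)$, which (4) also allows.

In [19, §4.1.2], the separation time of the waves, which is comparable to $\max_j|x_j|$, is bounded by $C\|u_0-\bar u(\cdot,0)\|_{L^1}$. Relation (19) gives this bound only with an extra factor $1/\delta$. The unequal weights in $\mathcal E$ are there to cover these larger shifts.

**Function spaces.** The statement in [19] lists $u\in C_tH^2\cap L^2_tH^3$ and $v\in C_tH^1\cap L^2_tH^2$. Since $u_+\ne u_-$, these must refer to the perturbation $(\phi,\psi)$. The final estimate of [19, §4.2] bounds $(\phi,\psi)$ in $L^\infty_tH^2\cap L^2_tH^2$.

Our case $m=2$ gives these bounds and every listed membership except $\phi\in L^2_tH^3$. Our case $m=3$ gives that one too whenever $(\Phi_0',\psi_0)\in H^3$, with no smallness required of this norm.

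For all other data that membership is false, because (1) does not smooth. Indeed, suppose that $\phi\in L^2(0,1;H^3)$. Then
$$\phi_{tt}-a^2\phi_{xx}+\phi_t=(R-F)_x\in L^2(0,1;H^2).$$
So $\phi_{tt}\in L^2(0,1;H^1)$ and, by interpolation, $\phi_t\in L^2(0,1;H^2)$. Thus $(\phi,\phi_t)\in H^3\times H^2$ at some time. Solving the linear wave equation backwards from that time gives $(\Phi_0',\psi_0)\in H^3$.
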